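\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fS}{\mathfrak S}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tmix}{T_{\rm mix}}
\DeclareMathOperator{\ent}{Ent}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title[Cutoff for a directed $(1+d)$-dimensional polymer]
{Cutoff and limit profile for a directed $(1+d)$-dimensional polymer}
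\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the heat-bath dynamics of closed lattice paths of length $L$ in
$\bbZ^d$. Caputo and Sohier proved that for fixed $d$ the mixing time has order
$L^2\log L$. We show that cutoff occurs at time $\pi^{-2}L^2\log(dL)$, uniformly
in $d\le L/(\log L)^{50}$. For every fixed $d$, and more generally for
$d\le\sqrt L/(\log L)^{50}$, the window has order $L^2$ and we compute the limit
profile. The main step is a logarithmic Sobolev inequality with an explicit
defect and an asymptotically optimal constant. To obtain it we prove that the
log-Sobolev constant of the adjacent transposition shuffle is asymptotic to half
its spectral gap.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be even and let $\Omega_L$ be the set of nearest-neighbor paths
$\eta=(\eta_0,\dots,\eta_L)$ in $\bbZ^d$ with $\eta_0=\eta_L=0$. The graph of
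such a path is a directed polymer in $1+d$ dimensions. Write $\mu$ for the
uniform measure on $\Omega_L$. We consider the Markov chain in which each
$\eta_x$ is resampled at rate one given the rest of the path. Its generator is
\[
\cL=\sum_{x=1}^{L-1}(Q_x-1),\qquad Q_xf=\mu[f\,|\,\eta_y,\ y\ne x].
\]
With $p_t=e^{t\cL}$ and $\e\in(0,1)$, set
\[
\tmix(\e)=\inf\Big\{t\ge0:\ \max_{\sigma\in\Omega_L}
\|p_t(\sigma,\cdot)-\mu\|_{\rm TV}\le\e\Big\}.
\]

When $d=1$ this is the simple exclusion process on a segment, with exchanges at
rate $1/2$. Wilson \cite{Wi} found the order $L^2\log L$ of the mixing time, and
Lacoin \cite{La1} proved cutoff, which for the present rates takes place at
$\pi^{-2}L^2\log L$. Much more is now known about exclusion. Hermon, Kozma and
Salez \cite{HKS} obtain cutoff with a diffusive window on a large class of
graphs. Gaussian limit profiles go back to Lacoin's work on the circle
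\cite{La2}; see \cite{GJMM} for the segment with reservoirs and \cite{Ch1,Ch2}
for further geometries. For $d\ge2$ the polymer is an exclusion process with
several species and a reaction, to which these results do not apply. Caputo and
Sohier \cite{CS} proved that
\[
c(d)\,L^2\log L\le\tmix(1/4)\le C(d)\,L^2\log L,
\]
and we know of no later improvement. Our first result establishes cutoff and
identifies the dependence on the dimension.

\begin{theorem}\label{th:cutoff}
For every $\e\in(0,1)$ there are constants $C_\e,L_\e$ such that, for all even
$L\ge L_\e$ and all $1\le d\le L/(\log L)^{50}$,
\[
-C_\e L^2\le\tmix(\e)-\frac{L^2}{\pi^2}\log(dL)\le5L^2\log\log L .
\]
\end{theorem}

Thus $\tmix(\e)\sim\pi^{-2}L^2\log L$ in every fixed dimension, while the
constant is $(1+\alpha)\pi^{-2}$ when $d=L^{\alpha+o(1)}$ with $\alpha<1$. The
second result describes the transition itself. For $\sigma\in\Omega_L$ let
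\[
\hat\sigma=\frac1L\sum_{x=1}^L\cos\Big(\frac{\pi(x-1/2)}L\Big)
(\sigma_x-\sigma_{x-1})\in\bbR^d .
\]
We write $|\cdot|$ for the Euclidean norm and
$\erf(y)=\frac2{\sqrt\pi}\int_0^ye^{-u^2}du$.

\begin{theorem}\label{th:profile}
Let $d\ge1$ be fixed or, more generally, let $d=d_L\le\sqrt L/(\log L)^{50}$. Fix
$s\in\bbR$ and put $t=\pi^{-2}L^2(\log(dL)+2s)$. Then, as $L\to\infty$, uniformly
in $\sigma\in\Omega_L$,
\[
\|p_t(\sigma,\cdot)-\mu\|_{\rm TV}
=\erf\big(\tfrac12|\hat\sigma|e^{-s}\big)+o(1).
\]
In particular,
\[
\lim_{L\to\infty}\ \max_{\sigma\in\Omega_L}\|p_t(\sigma,\cdot)-\mu\|_{\rm TV}
=\erf\big(e^{-s}/\pi\big).
\]
\end{theorem}

The lower bound in Theorem \ref{th:cutoff} uses Wilson's eigenfunction, as in
\cite{CS}. Its eigenvalue is $-\ka_L$, where
\[
\ka_L=1-\cos(\pi/L),\qquad \frac1{2\ka_L}=\frac{L^2}{\pi^2}+O(1).
\]
For the upper bound we show that, once the slope of the polymer is small
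compared with $1/d$, the relative entropy decays at the optimal rate $2\ka_L$. We
borrow from \cite{CS} the idea of conditioning on the number of steps in each
direction, which leads to card shuffling by adjacent transpositions. They prove
that the log-Sobolev constant of that shuffle has order $L^{-2}$. We need its
exact asymptotics. Let $\nu_L$ be the uniform measure on the set $\fS_L$ of
arrangements of $L$ cards, and let $\nabla_xg$ be the increment of $g$ when the
contents of positions $x$ and $x+1$ are exchanged. As usual,
$\ent_\nu(f)=\nu[f\log f]-\nu[f]\log\nu[f]$.

\begin{theorem}\label{th:AT}
There is a constant $C$ such that for all integers $L\ge2$ and all
$g:\fS_L\to\bbR$,
\[
\ent_{\nu_L}(g^2)\le\big(1+CL^{-1/3}\big)\,\frac2{\ka_L}\cdot
\frac14\sum_{x=1}^{L-1}\nu_L\big[(\nabla_xg)^2\big].
\]
\end{theorem}

No constant smaller than $2/\ka_L$ is possible, since a single card has spectral
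gap $\ka_L$. Theorem \ref{th:AT} and Pinsker's inequality also give a proof
without monotonicity of the sharp upper bound of \cite{La1} for this shuffle. A
different entropy method was recently used by Defant \cite{De} to prove cutoff
for the shuffle on a cycle. Our separation of block averages from local variables
is in the spirit of the two-scale approach of \cite{GOVW}. The comparison with a
tilted measure in Section \ref{sec:profile} follows the relative entropy method
\cite{Ya}, which was applied to limit profiles in \cite{GJMM}.

Some questions remain open. The exponent $50$ has not been optimized, but our
proof needs many steps in each direction and does not reach $d$ of order $L$. We
expect $\tmix(\e)\sim\pi^{-2}L^2\log(L\min\{d,L\})$ without restriction on $d$,
and we expect Theorem \ref{th:profile} to hold whenever $d=o(L)$. The conjecture
of \cite{CS} on the polymer with pinning is not addressed here.

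\section{Proof of the upper bound}\label{sec:upper}

\subsection{Words, types and blocks}
Throughout the paper
\[
\La=\log L,\qquad n=L/d\ge\La^{50},\qquad\ka=\ka_L .
\]
The letters $c,C$ denote positive absolute constants, and $L$ is larger than an
absolute constant. In particular, no constant depends on $d$. Besides the
tensorization of entropy for product measures, we use the chain rule and the
entropy inequality:
\begin{gather}
\ent_\nu(f)=\nu[\ent(f|X)]+\ent_\nu(\nu[f|X]),\label{chain}\\
\nu[fh]\le\ent_\nu(f)+\nu[f]\log\nu[e^h].\label{entineq}
\end{gather}

As in \cite{CS}, we encode $\eta$ by its increments $\zeta_x=\eta_x-\eta_{x-1}$.
They form a word in the letters $\pm e_1,\dots,\pm e_d$, and we say that
$\pm e_j$ has type $j$. The update at $x$ resamples $(\zeta_x,\zeta_{x+1})$
uniformly given its sum. So two opposite letters are replaced by a uniform pair
of opposite letters, and any other two letters are exchanged with probability
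$1/2$.

More generally, let $\mu_{\ell,z}$ be the uniform measure on words of length
$\ell\ge2$ with sum $z\in\bbZ^d$, whenever such words exist. Its Dirichlet form
satisfies
\begin{equation}\label{dir}
\cE(g):=\sum_{x=1}^{\ell-1}\mu_{\ell,z}\big[(g-Q_xg)^2\big]
\ge\frac14\sum_{x=1}^{\ell-1}\mu_{\ell,z}\big[(\nabla_xg)^2\big],
\end{equation}
because $\nabla_xg=\nabla_x(g-Q_xg)$. Let $N_j^\pm$ be the number of letters
$\pm e_j$, let $N_j=\min\{N_j^+,N_j^-\}$, and let $N=(N_1,\dots,N_d)$. The law of
$N$ is
\begin{equation}\label{gamma}
\gamma(r)\propto\prod_{j=1}^d\frac1{r_j!\,(r_j+|z_j|)!},\qquad
r\in\bbZ_+^d,\quad\sum_jr_j=R:=\frac{\ell-|z|_1}2 .
\end{equation}
Given $N$, the word is a uniform arrangement of a fixed collection of letters.
Hence Theorem \ref{th:AT} and \eqref{dir} give
\begin{equation}\label{givenN}
\mu_{\ell,z}[\ent(f|N)]\le(1+C\ell^{-1/3})\frac2{\ka_\ell}\,\cE(\sqrt f).
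\end{equation}

Let $\cP_K$ be the partition of $\{1,\dots,\ell\}$ into the $K$ intervals with
right endpoints $\lfloor k\ell/K\rfloor$, $1\le k\le K$. Unless stated otherwise,
$\ell=L$. For an interval $I$, let $N_j^\pm(I)$ count the letters $\pm e_j$ in
$I$, and put
\[
m_I=\frac{|I|}{2d},\qquad S(I)=\sum_{x\in I}\zeta_x,\qquad
S_K=(S(I))_{I\in\cP_K}.
\]
The $j$-th coordinates of $S(I)$ and $\eta_x$ are written $S^j(I)$ and
$\eta_x^j$.

\subsection{Outline of the argument}\label{sec:outline}
Fix
\[
K_1=\lceil\La^3\rceil,\qquad K_2=K_1^4,\qquad\beta=\La^{-6},
\]
so that $\cP_{K_2}$ refines $\cP_{K_1}$. Define
\[
\cW=\sum_{I\in\cP_{K_2}}\sum_{j=1}^d\big(|S^j(I)|-\beta m_I\big)_+ .
\]
The upper bound rests on two estimates. The first is a log-Sobolev inequality
whose defect involves only the conserved quantities $S(I)$.

\begin{theorem}\label{th:static}
For all $f:\Omega_L\to\bbR_+$ with $\mu[f]=1$,
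\[
\ent_\mu(f)\le(1+C\La^{-2})\frac2\ka\,\cE(\sqrt f)+C\La^{10}\mu[f\cW]+L^{-1/2}.
\]
\end{theorem}

The second controls the defect along the dynamics. Fix $\sigma\in\Omega_L$, let
$f_t=p_t(\sigma,\cdot)/\mu$, and set
\[
H(t)=\ent_\mu(f_t),\qquad G(t)=\frac{e^{2\ka t}}{dL}H(t),\qquad
G^*(t)=\sup_{s\le t}G(s).
\]
Define $t_0$ and $T$ by $e^{\ka t_0}=d\La^{19}$ and $e^{2\ka T}=dL\La^{42}$. Note
that $\ka T\le\La$.

\begin{prop}\label{prop:dyn}
For all $t\le T$,
\[
\mu[f_t\cW]\le C\La^{12}\Big(Le^{-\ka t}\ind_{t\le t_0}
+\frac\La{\sqrt n}\,dLe^{-2\ka t}G^*(t)+L^{-5}\Big).
\]
\end{prop}

Let us deduce the upper bound in Theorem \ref{th:cutoff}. By reversibility,
$H'(t)\le-4\cE(\sqrt{f_t})$; see \cite{DSC}. Theorem \ref{th:static} gives
\[
H'(t)\le-2\ka(1-C\La^{-2})H(t)+C\ka\big(\La^{10}\mu[f_t\cW]+L^{-1/2}\big).
\]
With Proposition \ref{prop:dyn} we obtain, for $0<t\le T$,
\begin{equation}\label{ode}
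G'(t)\le C\ka\Big(\frac{G(t)}{\La^2}
+\La^{22}\,\frac{e^{\ka t}}d\,\ind_{t\le t_0}
+\frac{\La^{23}}{\sqrt n}\,G^*(t)+\frac{\La^{42}}{\sqrt L}\Big).
\end{equation}
Now $G(0)\le d^{-1}\log(2d)\le1$, $\ka T\le\La$ and $\sqrt n\ge\La^{25}$.
Integration of \eqref{ode} therefore yields
$G^*(T)\le C\La^{41}+C\La^{-1}G^*(T)$, that is,
\begin{equation}\label{Gbound}
G^*(T)\le C\La^{41}.
\end{equation}
Thus $H(T)\le C/\La$ for every $\sigma$. By Pinsker's inequality, for
$L\ge L_\e$,
\[
\tmix(\e)\le T=\frac{\log(dL)+42\log\La}{2\ka}
\le\frac{L^2}{\pi^2}\log(dL)+5L^2\log\La .
\]
In the rest of this section we prove Theorem \ref{th:static}, Proposition
\ref{prop:dyn} and Theorem \ref{th:AT}, in this order.

\subsection{Entropy of the numbers of letters}\label{sec:counts}
In this subsection $\ell$ and $z$ are arbitrary, and $1\le K\le\ell/2$. For
sites $u\ne v$, put $\omega(u,v)=(\ell-1)/(|I|-1)$ if both lie in the same
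$I\in\cP_K$, and $\omega(u,v)=0$ otherwise. Then $\omega\le CK$, and $\omega$ has
average $1$ over the ordered pairs of distinct sites. When $N_j\ge1$, let
\[
\chi_j=\frac1{N_j^+N_j^-}\sum_{u\ne v}\omega(u,v)\,
\ind_{\zeta_u=e_j,\ \zeta_v=-e_j}.
\]
With $\rho(a,b)=(\sqrt a-\sqrt b)^2$, define
\[
\cB_K(f)=\mu_{\ell,z}\Big[\sum_{j:\,N_j\ge1}N_j\,
\rho\big(\mu_{\ell,z}[f\chi_j|N],\,\mu_{\ell,z}[f|N]\big)\Big].
\]
The next bound has a transport term and a covariance term, like the corresponding
step of \cite{CS}. Here all types are treated at once, and letters are
transported only within a block.

\begin{prop}\label{prop:counts}
For all $f\ge0$,
\[
\ent_{\mu_{\ell,z}}\big(\mu_{\ell,z}[f|N]\big)
\le C\log(d\ell)\Big(\frac{\ell^2}K\,\cE(\sqrt f)+\cB_K(f)\Big).
\]
\end{prop}

\begin{proof}
We may assume $R\ge1$. Sample $\zeta$ from $\mu_{\ell,z}$, then a type $\iota$
with probability $N_\iota/R$, and then uniform sites $u,v$ with
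$\zeta_u=e_\iota$ and $\zeta_v=-e_\iota$. Write $\bbE$ for the expectation. Let
$\bar\zeta$ be the word left after deleting these two letters, and let
$\bar N=N-e_\iota$. The probability of a given outcome $(\bar\zeta,u,v,\iota)$ is
\[
\frac{\mu_{\ell,z}(\zeta)}R\,w_\iota,\qquad
w_\iota=\frac{N_\iota}{N_\iota^+N_\iota^-}=\frac1{\bar N_\iota+1+|z_\iota|}.
\]
Consequently, given $\bar N$, the variables $\bar\zeta$, $(u,v)$ and $\iota$ are
independent, and each value of $\iota$ has probability at least $1/(d\ell)$.

Let $F=\mu_{\ell,z}[f|N]$. We first claim that
\begin{equation}\label{down}
\ent(F)\le R\,\bbE[\ent(F|\bar N)].
\end{equation}
We use the following result of Cryan, Guo and Mousa \cite[Lemma 11]{CGM}. If a
random $R$-element set $A$ has a strongly log-concave generating polynomial, and
$\bar A$ is obtained by deleting a uniform element, then
$\ent(\bbE[F|\bar A])\le(1-1/R)\ent(F)$ for every nonnegative function $F$ of
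$A$. We also use three facts from \cite[Sections 2 and 3]{BH}. A homogeneous
polynomial of degree $R$ with all coefficients positive is Lorentzian if the
Hessian of each derivative of order $R-2$ has at most one positive eigenvalue.
Polarization preserves the Lorentzian property. Lorentzian polynomials are
strongly log-concave.

For $R=1$ the claim is trivial. For $R\ge2$ consider
$P(y)=\sum_r\gamma(r)y^r$. By \eqref{gamma}, when $|\alpha|_1=R-2$ the Hessian of
$\partial^\alpha P$ is a positive multiple of the matrix with entries $c_ic_j$
off the diagonal and $c_i/(\alpha_i+|z_i|+2)\le c_i^2$ on the diagonal, where
$c_i=1/(\alpha_i+|z_i|+1)$. This is a rank one matrix minus a nonnegative
diagonal matrix, so $P$ is Lorentzian. Its polarization generates the random
subset $A$ of $\{1,\dots,d\}\times\{1,\dots,R\}$ obtained by sampling $N$ and
choosing $N_j$ elements uniformly in row $j$. The row counts of $(A,\bar A)$ have
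the law of $(N,\bar N)$. Hence
\[
\ent(\bbE[F|\bar N])\le\ent(\bbE[F|\bar A])\le(1-1/R)\ent(F),
\]
and \eqref{down} follows from \eqref{chain}.

A probability measure whose atoms have mass at least $q$ satisfies
$\ent(\psi^2)\le C\log(2/q)\var(\psi)$ for all $\psi$
\cite[Theorem A.1]{DSC}. Thus
\begin{equation}\label{tovar}
\ent(F)\le C\log(d\ell)\,R\,\bbE\big[\var(\sqrt F\,|\bar N)\big].
\end{equation}
Put $g=\sqrt f$. Carry the letter at $u$ towards $v$ by adjacent exchanges, until
the two chosen letters occupy neighboring sites $x,x+1$. Call the resulting word
$\zeta'$, and let $h=(Q_xg)(\zeta')$. The two letters are opposite, so $h$
depends on $(\bar\zeta,u,v)$ but not on $\iota$. Therefore
$\bar F=\bbE[\omega(u,v)h^2|\bar N,\iota]$ is a function of $\bar N$ alone. Also,
$\bbE[\omega(u,v)g^2|\bar N,\iota]$ equals $\mu_{\ell,z}[f\chi_j|N]$ at
$j=\iota$. The triangle inequality in $L^2$ gives
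\begin{equation}\label{split}
R\,\bbE\big[\var(\sqrt F\,|\bar N)\big]\le R\,\bbE[\rho(F,\bar F)]
\le2\cB_K(f)+2R\,\bbE\big[\omega(u,v)(g(\zeta)-h)^2\big].
\end{equation}

Let $b=\lceil\ell/K\rceil$. If $\omega(u,v)>0$, the path from $\zeta$ to $\zeta'$
has at most $b$ steps. Denoting by $(\xi,y)$ the step that exchanges the letters
at $y,y+1$ in the word $\xi$, we have
\[
(g(\zeta)-h)^2\le2b\sum_{\text{steps }(\xi,y)}(\nabla_yg(\xi))^2
+2(g-Q_xg)^2(\zeta').
\]
Given $(\xi,y)$, there are at most two choices for the carried letter, and this
choice fixes $\iota$. There are then at most $b$ choices for $u$ and at most
$N_\iota^-\le1/w_\iota$ choices for $v$, and these data determine $\zeta$. Given
$(\zeta',x)$, both $\iota$ and $v$ are determined and there are at most $b$
choices for $u$. Since $\mu_{\ell,z}$ is uniform, $\omega\le CK$ and
$w_\iota\le1$, it follows from \eqref{dir} that the last term in \eqref{split} is
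at most $CKb^2\cE(g)$. Together with \eqref{tovar}, this proves the proposition.
\end{proof}

For $K=1$ we have $\chi_j=1$ and $\cB_1=0$. With \eqref{givenN} this gives
$\ent_{\mu_{\ell,z}}(f)\le C\log(d\ell)\ell^2\cE(\sqrt f)$ for every $z$. Under
$\mu$ the blocks of $\cP_K$ are independent given $S_K$, so by tensorization
\begin{equation}\label{block}
\mu[\ent(f|S_K)]\le C\La\,(L/K)^2\,\cE(\sqrt f),\qquad1\le K\le L/2 .
\end{equation}

\subsection{The covariance term}
We return to $\ell=L$, $z=0$, so that $N_j^\pm=N_j$. Define
\[
\cV=\sum_{I\in\cP_{K_2}}\sum_{j,\pm}\big(|N_j^\pm(I)-m_I|-5\beta m_I\big)_+ .
\]

\begin{prop}\label{prop:cov}
If $f\ge0$ and $\mu[f]=1$, then
\[
\cB_{K_1}(f)\le C\La^{-4}\ent_\mu(f)+C\La^9\mu[f\cV]+C\La^6/L .
\]
\end{prop}

We need a weighted form of Maurey's martingale bound \cite{Ma}. Let $\nu$ be the
law of a uniform arrangement of $L$ labelled letters, with weights
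$c_1,\dots,c_L$. If exchanging letters $i$ and $i'$ changes $Y$ by at most
$c_i+c_{i'}$, then
\begin{equation}\label{azuma}
\log\nu\big[e^{Y-\nu[Y]}\big]\le2\sum_ic_i^2 .
\end{equation}
Indeed, reveal the positions of the letters in order of decreasing weight. Two
possible positions of letter $i$ are related by an exchange with a later letter.
So the corresponding martingale increment is at most $2c_i$ in absolute value,
and \eqref{azuma} is the Azuma--Hoeffding bound.

\begin{proof}[Proof of Proposition \ref{prop:cov}]
Write $K=K_1$ and $\theta=\La^{-2}$. Types with $N_j=0$ play no role and are
omitted. For $I\in\cP_K$ set
\[
\xi_{j,I}^\pm=\frac{L\,N_j^\pm(I)}{|I|\,N_j}-1 .
\]
Call $j$ \emph{bad} if $N_j<n/4$ or if $|\xi_{j,I}^\pm|>\theta$ for some $I$ and
some sign. Let $V_j=\sum_{I\in\cP_{K_2},\pm}|N_j^\pm(I)-m_I|$. If
$V_j\le10\beta n$, then $N_j=(1+O(\beta))n/2$, and
$N_j^\pm(I)=(1+O(K\beta))m_I$ for all $I\in\cP_K$. Since $K\beta=o(\theta)$, such
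a type is not bad. A bad type therefore satisfies
$N_j\le n+V_j\le C\beta^{-1}(V_j-5\beta n)$. As
$\sum_j(V_j-5\beta n)_+\le\cV$, we get
\begin{equation}\label{bad}
\sum_jN_j\ind_{j\text{ bad}}\le C\beta^{-1}\cV .
\end{equation}

Fix $N$ with $\mu[f|N]>0$, and put $\nu=\mu(\cdot|N)$ and $\nu_f=f\nu/\nu[f]$. Let
$[y]$ be the point of $[-\theta,\theta]$ nearest to $y$, and define
\[
Y_j=\ind_{N_j\ge n/4}\sum_{I\in\cP_K}\frac{|I|}L\,[\xi_{j,I}^+]\,[\xi_{j,I}^-].
\]
We have
\[
\chi_j=\big(1+O(K/L)\big)\sum_{I\in\cP_K}\frac{|I|}L
(1+\xi_{j,I}^+)(1+\xi_{j,I}^-),\qquad\sum_{I\in\cP_K}|I|\,\xi_{j,I}^\pm=0 .
\]
Thus the linear terms cancel. Using $\chi_j\le CK$ for bad types, we find
\begin{equation}\label{chiY}
|\chi_j-1-Y_j|\le CK/L+CK\ind_{j\text{ bad}} .
\end{equation}
If $N_j\ge n/4$, Hoeffding's inequality for sampling without replacement
\cite{Ho} gives $\nu(j\text{ bad})\le4Ke^{-c\theta^2n/K^2}\le1/L$. Since
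$\nu[\chi_j]=1$, it follows that $|\nu[Y_j]|\le CK/L$. This bound is trivial if
$N_j<n/4$. Let $y_j=\nu_f[Y_j]-\nu[Y_j]$. If $|x-1|\le a+b$ with $a,b\ge0$, then
\[
\rho(x,1)\le\min\{|x-1|,|x-1|^2\}\le2a^2+2b .
\]
Hence \eqref{chiY} implies
\begin{equation}\label{rhoj}
\rho(\nu_f[\chi_j],1)\le Cy_j^2+CK^2/L^2+CK\,\nu_f(j\text{ bad}).
\end{equation}

Moving one letter of type $j$ to another block changes $Y_j$ by at most
$2\theta/N_j$. So \eqref{azuma} applies to $\sum_jt_jY_j$, with weight
$2\theta|t_j|/N_j$ for each letter of type $j$. By \eqref{entineq},
\[
\sum_jt_jy_j\le\frac{\ent_\nu(f)}{\nu[f]}+16\,\theta^2\sum_j\frac{t_j^2}{N_j}.
\]
The choice $t_j=N_jy_j/(32\theta^2)$ gives
$\nu[f]\sum_jN_jy_j^2\le64\,\theta^2\ent_\nu(f)$. Now multiply \eqref{rhoj} by
$N_j\nu[f]$, sum over $j$, average over $N$, and use \eqref{bad} and
\eqref{chain}.
\end{proof}

\subsection{Proof of Theorem \ref{th:static}}
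By \eqref{chain}, \eqref{givenN} and Propositions \ref{prop:counts} and
\ref{prop:cov},
\begin{equation}\label{almost}
\ent_\mu(f)\le(1+C\La^{-2})\frac2\ka\,\cE(\sqrt f)+C\La^{-3}\ent_\mu(f)
+C\La^{10}\mu[f\cV]+C\La^7/L .
\end{equation}
It remains to replace $\cV$ by $\cW$. Each $I\in\cP_{K_2}$ satisfies
$\beta^2m_I\ge c\La^{26}$, so Lemma \ref{lem:conc} in the appendix applies to it.
By conditional independence,
\[
\log\mu\big[e^{c\beta(\cV-3\cW)}\,\big|\,S_{K_2}\big]\le L^{-9}.
\]
Apply \eqref{entineq} under $\mu(\cdot|S_{K_2})$, and then use \eqref{block}:
\begin{align*}
\mu[f\cV]&\le3\mu[f\cW]+C\beta^{-1}\big(\mu[\ent(f|S_{K_2})]+L^{-9}\big)\\
&\le3\mu[f\cW]+C\La^{-17}L^2\cE(\sqrt f)+L^{-8}.
\end{align*}
Insert this in \eqref{almost} and absorb $C\La^{-3}\ent_\mu(f)$ in the left hand
side. \qed

\subsection{Proof of Proposition \ref{prop:dyn}}\label{sec:dyn}
Let $\eta(t)$ be the chain started at $\sigma$, and let
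$\bar\eta(t)=\bbE\eta(t)$. By symmetry
$Q_x\eta_x=\frac12(\eta_{x-1}+\eta_{x+1})$. Hence $\bar\eta$ solves the discrete
heat equation with zero boundary values:
$\bar\eta_x(t)=\sum_yq_t(x,y)\sigma_y$, where
\[
q_t(x,y)=\frac2L\sum_{p=1}^{L-1}e^{-\lambda_pt}\sin\frac{\pi px}L\sin\frac{\pi py}L
\in[0,1],\qquad\lambda_p=1-\cos\frac{\pi p}L .
\]
Since $|\sigma_y|_1\le\min\{y,L-y\}\le L\sin(\pi y/L)$, we have
\begin{equation}\label{mean}
|\bar\eta_x(t)|_1\le Le^{-\ka t}.
\end{equation}
Since $\lambda_p-\ka\ge2(p^2-1)/L^2$, we also have
\[
q_t(x,y)^2\le Ck(t),\qquad k(t):=e^{-2\ka t}\Big(\frac1{1+t}+\frac1{L^2}\Big),
\qquad\int_0^\infty k(t)\,dt\le C\La .
\]

Let $\Gamma_y^j(\eta)$ be the mean square change of $\eta_y^j$ in an update at
$y$. It is at most $4$, and it is at most $1/d$ if neither $\zeta_y$ nor
$\zeta_{y+1}$ has type $j$. Therefore
\begin{equation}\label{Gamma}
\sum_y\Gamma_y^j\le16N_j+n\le C\big(n+(N_j-n)_+\big).
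\end{equation}
Fix $x,j,t$. The variable $M_j=\eta_x^j(t)-\bar\eta_x^j(t)$ is the terminal value
of the martingale $s\mapsto\sum_yq_{t-s}(x,y)\eta_y^j(s)-\bar\eta_x^j(t)$,
$s\le t$. Its jumps are bounded by $2$, and by \eqref{Gamma} its predictable
quadratic variation $A_j$ satisfies
\[
A_j\le C\La n+A_j',\qquad A_j'=C\int_0^tk(t-s)\,(N_j(\eta(s))-n)_+\,ds .
\]
Summing over $j$, we record for later use that
\begin{equation}\label{variance}
\bbE|\eta_x(t)-\bar\eta_x(t)|^2\le C\La L .
\end{equation}

Let $w=\frac\beta4\min_{I\in\cP_{K_2}}m_I$ and $\vartheta=n^{-1/2}$. Then
$w\ge cn\La^{-18}$ and $\vartheta w\ge c\La^7$. Since $e^y-1-y\le y^2$ on
$[-1,1]$, the exponential supermartingale gives
$\bbE\exp(\pm\vartheta M_j-\vartheta^2A_j)\le1$. Using
$y_+\le\vartheta^{-1}e^{\vartheta y}$, we obtain
\[
\bbE(\pm M_j-\vartheta A_j-w/2)_+\le\vartheta^{-1}e^{-\vartheta w/2}\le L^{-10}.
\]
Moreover $C\vartheta\La n\le w/2$, so
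$\bbE(|M_j|-w)_+\le\vartheta\,\bbE A_j'+2L^{-10}$. By \eqref{U} in the appendix
and $t\le T\le CL^2\La$,
\[
\sum_j\bbE A_j'\le C\int_0^tk(t-s)\big(H(s)+L^{-10}\big)ds
\le C\La\big(dLe^{-2\ka t}G^*(t)+L^{-10}\big).
\]
For $t>t_0$, \eqref{mean} gives $|\bar\eta_x(t)|_1\le n\La^{-19}\le w$. Combining
these bounds,
\[
\sum_j\bbE\big(|\eta_x^j(t)|-2w\big)_+\le Le^{-\ka t}\ind_{t\le t_0}
+\frac{C\La}{\sqrt n}\,dLe^{-2\ka t}G^*(t)+L^{-5}.
\]
Finally, $\cW\le2\sum_x\sum_j(|\eta_x^j|-2w)_+$, where $x$ runs over the
$K_2\le C\La^{12}$ right endpoints of the blocks. \qed

\subsection{The sharp constant for adjacent transpositions}\label{sec:AT}
Here we prove Theorem \ref{th:AT}. The argument does not use the previous
subsections. We reduce the problem to the motion of one card among the others.
Done directly, this loses a factor $2$, because an exchange moves two cards. The
following lemma recovers that factor: the Cauchy--Schwarz inequality alone would
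give the constant $r$.

\begin{lem}\label{lem:cycle}
Let $s_1,\dots,s_r$ be the adjacent transpositions of $\fS_{r+1}$. For every
vector $\psi$ in a finite-dimensional unitary representation of $\fS_{r+1}$,
\[
\|s_1s_2\cdots s_r\psi-\psi\|^2\le\frac{r+C\sqrt r}2\sum_{x=1}^r\|s_x\psi-\psi\|^2 .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{th:AT}]
We may assume that $L$ is large. Generate the arrangement by sorting independent
uniform variables $U_1,\dots,U_L$, one for each card. Let $\cF_i$ be the
$\sigma$-field of the relative order of the cards other than $i$. It is contained
in the $\sigma$-field of $(U_j)_{j\ne i}$, and the mean conditional entropy
increases when the conditioning is made coarser. Tensorization therefore gives
\begin{equation}\label{cards}
\ent_{\nu_L}(g^2)\le\sum_{i=1}^L\nu_L[\ent(g^2|\cF_i)].
\end{equation}
Given $\cF_i$, the position of card $i$ is uniform on $\{1,\dots,L\}$, and $g$ is
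a function $\varphi$ of this position.

Chen and Sheu \cite{ChSh} proved that the log-Sobolev constant of the simple
random walk on a cycle of even length is half its spectral gap. Applied to
reflection-symmetric functions on the cycle of length $2m$, this says that for
the uniform measure on $\{1,\dots,m\}$, $m\ge2$,
\begin{equation}\label{path}
\ent(\varphi^2)\le\frac1{m\ka_m}\sum_{x=1}^{m-1}(\varphi(x+1)-\varphi(x))^2 .
\end{equation}
Let $r=\lfloor L^{2/3}\rfloor$ and $m=\lceil L/r\rceil$. We claim that for the
uniform measure on $\{1,\dots,L\}$,
\begin{equation}\label{onecard}
\ent(\varphi^2)\le\frac1{L\ka_m}\sum_{x=1}^{L-r}(\varphi(x+r)-\varphi(x))^2
+\frac{Cr^2}L\sum_{x=1}^{L-1}(\varphi(x+1)-\varphi(x))^2 .
\end{equation}
Apply \eqref{chain}, conditioning on the residue $a\in\{1,\dots,r\}$ of the
position modulo $r$. The class of $a$ has $m_a\le m$ points, with
$|rm_a-L|\le r$. Using \eqref{path} in each class gives the first term of
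\eqref{onecard}. What remains is $\ent(h^2)$, where $h(a)\ge0$ is the root mean
square of $\varphi$ on the class of $a$. With $b=\max h$, and averaging over $a$,
\[
\ent(h^2)\le\bbE\big[h^2\log(h^2/b^2)-h^2+b^2\big]
\le\bbE\big[(h^2-b^2)^2/b^2\big]\le4\max_{a,a'}(h(a)-h(a'))^2 .
\]
Let $U$ be uniform on $[0,1)$. Then $X_a=a+r\lfloor Um_a\rfloor$ is uniform on
the class of $a$, and $|X_a-UL|\le2r$. Hence
\begin{align*}
(h(a)-h(a'))^2&\le\bbE(\varphi(X_a)-\varphi(X_{a'}))^2\\
&\le4r\sum_x(\varphi(x+1)-\varphi(x))^2\,\mathbb P(|x-UL|\le2r).
\end{align*}
The probability is at most $4r/L$, which proves \eqref{onecard}.

Let $T_x=1+\nabla_x$, and let $\|\cdot\|$ be the norm of $L^2(\nu_L)$. When card
$i$ is at position $x$, we have $\varphi(x+1)=T_xg$ and
$\varphi(x+r)=T_xT_{x+1}\cdots T_{x+r-1}g$. Exactly one card is at $x$, so
\eqref{cards} and \eqref{onecard} give
\[
\ent_{\nu_L}(g^2)\le\frac1{\ka_m}\sum_{x=1}^{L-r}\|T_x\cdots T_{x+r-1}g-g\|^2
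+Cr^2\sum_{x=1}^{L-1}\|\nabla_xg\|^2 .
\]
The operators $T_x,\dots,T_{x+r-1}$ define a unitary representation of
$\fS_{r+1}$. By Lemma \ref{lem:cycle},
\[
\ent_{\nu_L}(g^2)\le\Big(\frac{r(r+C\sqrt r)}{2\ka_m}+Cr^2\Big)
\sum_{x=1}^{L-1}\|\nabla_xg\|^2 .
\]
Since $r^2/\ka_m=(1+O(r/L))/\ka_L$, the prefactor is
$(1+O(L^{-1/3}))/(2\ka_L)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cycle}]
Both sides are additive over orthogonal subrepresentations, so we may assume that
the representation is irreducible. Let $h$ be the number of rows of its Young
diagram. Put $b=\lfloor\sqrt r\rfloor$ and
$h_0=\lceil(r+1)/b\rceil\le C\sqrt r$.

Suppose first that $h\le h_0$. Write
\[
s_1\cdots s_r\psi-\psi=\sum_{x=1}^r\psi_x,\qquad
\psi_x=s_1\cdots s_{x-1}(s_x\psi-\psi).
\]
The conjugate of $s_x$ by $s_1\cdots s_{x-1}$ is the transposition
$\tau_x=(1,x+1)$. Thus $\tau_x\psi_x=-\psi_x$, so $\psi_x$ is fixed by the
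orthogonal projection $\Pi_x=(1-\tau_x)/2$. The sum $\sum_x\tau_x$ is conjugate
to the last Jucys--Murphy element. Its eigenvalues are therefore contents (column
index minus row index) of boxes of the diagram \cite{OV}, and so are at least
$1-h$. Hence $\sum_x\Pi_x\le(r+h-1)/2$. For any unit vector $\phi$,
\[
\Big|\sum_x\langle\phi,\psi_x\rangle\Big|^2
\le\sum_x\|\Pi_x\phi\|^2\sum_x\|\psi_x\|^2
\le\frac{r+h-1}2\sum_x\|s_x\psi-\psi\|^2,
\]
which proves the lemma in this case.

Suppose next that $h>h_0$, which forces $b\ge2$. Cut $\{1,\dots,r+1\}$ into $h_0$
intervals of length at most $b$. By Young's rule \cite[Section 2.11]{Sa}, the
subgroup preserving each interval fixes no nonzero vector, since the diagram has
more than $h_0$ rows. The adjacent transposition shuffle of $b'\ge2$ cards, with
exchanges at rate $1/2$, has spectral gap $\ka_{b'}$ \cite{CLR}. So the product
of these shuffles over the intervals has gap at least $\ka_b\ge2/b^2$. Every
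irreducible representation of the subgroup occurs in its regular representation,
and hence $\frac14\sum_x\|s_x\psi-\psi\|^2\ge\ka_b\|\psi\|^2$. We conclude that
\[
\|s_1\cdots s_r\psi-\psi\|^2\le4\|\psi\|^2
\le\frac r2\sum_x\|s_x\psi-\psi\|^2 .\qedhere
\]
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

We normalize the eigenfunction of \cite{Wi,CS} as the $\bbR^d$-valued function
\[
\Phi(\eta)=\sqrt{2dL}\;\hat\eta
=\sqrt{\frac2n}\sum_{x=1}^L\cos\Big(\frac{\pi(x-1/2)}L\Big)\zeta_x
=\sqrt{\frac8n}\,\sin\frac\pi{2L}\sum_{x=1}^{L-1}\sin\Big(\frac{\pi x}L\Big)\eta_x .
\]
Then $\cL\Phi=-\ka\Phi$ and $\mu[\Phi]=0$. The maximum of $|\hat\sigma|$ is
attained at the path $\sigma^*$ made of $L/2$ steps $e_1$ followed by $L/2$ steps
$-e_1$, and
\begin{equation}\label{maxhat}
\max_\sigma|\hat\sigma|=\frac1L\sum_{x=1}^L\Big|\cos\frac{\pi(x-1/2)}L\Big|
\longrightarrow\frac2\pi .
\end{equation}

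Start the chain at $\sigma^*$ and let $\Phi^1$ be the first coordinate of $\Phi$.
To capture the term $\log d$ we need a variance bound that does not lose a factor
$d$, and the entropy estimate of Section \ref{sec:upper} supplies it. The process
$e^{\ka t}\Phi^1(\eta(t))$ is a martingale. By \eqref{Gamma} and \eqref{U}, for
all $t\ge0$,
\[
\var\Phi^1(\eta(t))\le\frac C{nL^2}\int_0^te^{-2\ka(t-u)}\big(n+H(u)\big)\,du .
\]
Letting $t\to\infty$ gives $\var_\mu(\Phi^1)\le C$. For $t\le T$, \eqref{Gbound}
gives
\[
\var\Phi^1(\eta(t))\le C+C\La^{42}n^{-1}\,dLe^{-2\ka t}.
\]
Fix $s>0$ and take $t=(\log(dL)-2s)/(2\ka)$. The variance is then at most
$C+C\La^{-8}e^{2s}$, while $\bbE\Phi^1(\eta(t))\ge e^s/2$ by \eqref{maxhat}.
Chebyshev's inequality, applied to the event $\{\Phi^1\ge e^s/4\}$ under both
measures, yields
\[
\|p_t(\sigma^*,\cdot)-\mu\|_{\rm TV}\ge1-Ce^{-2s}-C\La^{-8}.
\]
This exceeds $\e$ if $s=s(\e)$ is large and $L\ge L_\e$. The proof of Theorem
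\ref{th:cutoff} is complete. \qed

\section{Proof of the limit profile}\label{sec:profile}

From now on $d\le\sqrt L\,\La^{-50}$, so that $n\ge\sqrt L$ and
$d\le n\La^{-100}$. All error terms are uniform in $d$ and $\sigma$. The first
lemma says that the first Fourier mode accounts for the entropy to leading order.
The second concerns the equilibrium fluctuations of this mode.

\begin{lem}\label{lem:sharpH}
Uniformly in $t\in[t_0+1/\ka,T]$, one has $G(t)\le|\hat\sigma|^2+o(1)$.
\end{lem}

\begin{lem}\label{lem:clt}
Let $a=a_L\in\bbR^d$ satisfy $|a|\to\alpha<\infty$. Under $\mu$, the variable
$a\cdot\Phi$ converges in law to a centered Gaussian of variance $\alpha^2$, and
$\mu[e^{2a\cdot\Phi}]$ stays bounded.
\end{lem}

We first deduce Theorem \ref{th:profile}. The time $t$ of its statement lies in
$[t_0+1/\ka,T]$ for large $L$, and $dLe^{-2\ka t}\to e^{-2s}$. Consider any
sequence of initial conditions and set
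\[
a=\bbE\Phi(\eta(t))=e^{-\ka t}\Phi(\sigma),\qquad
|a|=\sqrt2\,|\hat\sigma|e^{-s}+o(1).
\]
Passing to a subsequence, we may assume that $|a|\to\alpha$. Lemma
\ref{lem:sharpH} gives $H(t)\le\alpha^2/2+o(1)$, and Lemma \ref{lem:clt} gives
$\log\mu[e^{a\cdot\Phi}]\to\alpha^2/2$. Let $\mu_a$ be the probability measure
proportional to $e^{a\cdot\Phi}\mu$. The relative entropy of $p_t(\sigma,\cdot)$
with respect to $\mu_a$ equals
\[
H(t)-|a|^2+\log\mu[e^{a\cdot\Phi}]\le o(1).
\]
By Pinsker's inequality, $\|p_t(\sigma,\cdot)-\mu_a\|_{\rm TV}\to0$. If $Z$ is a
standard Gaussian variable, Lemma \ref{lem:clt} also gives
\[
\|\mu_a-\mu\|_{\rm TV}\longrightarrow
\tfrac12\,\bbE\big|e^{\alpha Z-\alpha^2/2}-1\big|=\erf(\alpha/\sqrt8).
\]
This proves the first assertion of Theorem \ref{th:profile}. The second follows
from \eqref{maxhat}.

\subsection{Proof of Lemma \ref{lem:sharpH}}
Since $H'(t)\le-4\cE(\sqrt{f_t})$, there is $t_1\in[t_0,t_0+1/\ka]$ with
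$\cE(\sqrt{f_{t_1}})\le\ka H(t_0)$. By \eqref{ode}, \eqref{Gbound} and
$n\ge\sqrt L$, we have $G(t)\le e^{C/\La}G(t_1)+o(1)$ for $t\in[t_1,T]$. So it
suffices to prove that
\begin{equation}\label{goal}
H(t_1)\le\big(|\hat\sigma|^2+o(1)\big)D,\qquad
D:=dLe^{-2\ka t_1}\ge cn\La^{-38}.
\end{equation}
Let $K=\lceil\La^{22}\rceil$. By \eqref{block} and \eqref{Gbound},
\[
\mu[\ent(f_{t_1}|S_K)]\le C\La K^{-2}H(t_0)\le C\La^{-2}D .
\]
Let $P_\ell(z)$ be the probability that the simple random walk on $\bbZ^d$ goes
from $0$ to $z$ in $\ell$ steps. Each possible value $(z_I)$ of $S_K$ has
$\mu$-probability at least $\prod_IP_{|I|}(z_I)$. Since Shannon entropy is
nonnegative, \eqref{chain} gives
\begin{equation}\label{free}
H(t_1)\le o(D)+\sum_{I\in\cP_K}\bbE\big[-\log P_{|I|}(S(I))\big],
\end{equation}
where here and below the configuration is taken at time $t_1$.

Let $\bar z_I=\bbE S(I)$. The gradients of the sine modes in Section
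\ref{sec:dyn} are multiples of the orthonormal vectors
$\sqrt{2/L}\cos(\pi p(x-1/2)/L)$. Since $\sum_x|\zeta_x|^2=L$ and
$\lambda_2\ge2\ka$, Parseval's identity gives
\begin{equation}\label{parseval}
d\sum_I\frac{|\bar z_I|^2}{|I|}\le d\sum_x|\bbE\zeta_x|^2
\le\big(2|\hat\sigma|^2+e^{-2\ka t_1}\big)D .
\end{equation}
In particular, $|\bar z_I|/m_I\le Cd\sqrt K\,e^{-\ka t_0}\le C\La^{-8}$.

Fix $I$ and write $\ell=|I|$, $m=m_I$. Let $z$ be reachable in $\ell$ steps, and
let $(k_j^\pm)$ be any letter counts of a word of length $\ell$ with sum $z$. The
method of types \cite[Section 11.1]{CT} gives
\[
-\log P_\ell(z)\le2d\log(\ell+1)+\sum_{j,\pm}\varphi(k_j^\pm),\qquad
\varphi(k)=k\log\frac km-k+m .
\]
We make two choices of the counts. For arbitrary $z$, take each
$\min\{k_j^+,k_j^-\}$ within distance $1$ of $m-|z|_1/2d$. Since
$\varphi(k)\le(k-m)^2/m$ and $|z|_1^2\le d|z|^2$, the sum is at most
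$C(|z|^2+d)/m$. If $|z|\le m/\La$, take instead each $\min\{k_j^+,k_j^-\}$ within
distance $1$ of $m-|z_j|/2$. Both roundings can be made with the required total,
because in both cases the $d$ real numbers add up to the integer
$(\ell-|z|_1)/2$. In the second case $k_j^\pm=m+\delta_j\pm z_j/2$ with
$|\delta_j|\le1$. Since $\varphi(k)\le(k-m)^2/(2\min\{k,m\})$, the sum is then at
most $(|z|^2+4d)/(4(1-1/\La)m)$. Finally, $|z|>m/\La$ implies
$|z|\le2|z-\bar z_I|$. Thus, in all cases,
\[
-\log P_\ell(z)\le\frac{d\,|z|^2}{2(1-1/\La)\ell}
+\frac{Cd}\ell\,|z-\bar z_I|^2+Cd\La .
\]
By \eqref{variance}, $\bbE|S(I)-\bar z_I|^2\le C\La L$. With \eqref{parseval},
the sum in \eqref{free} is therefore at most
$(|\hat\sigma|^2+o(1))D+CdK^2\La$. As $dK^2\La\le Cn\La^{-55}=o(D)$, this proves
\eqref{goal}. \qed

\subsection{Proof of Lemma \ref{lem:clt}}
Condition on $N$ and list the letters as $y_1,\dots,y_L$. Then $a\cdot\Phi$ has
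the law of $\sum_xb_{x,\tau(x)}$, where $\tau$ is a uniform permutation and
\[
b_{x,i}=\sqrt{2/n}\,\cos(\pi(x-1/2)/L)\;a\cdot y_i .
\]
All row and column sums of this array vanish. So the conditional mean is zero and
the conditional variance is
\[
\varsigma^2=\frac1{L-1}\sum_{x,i}b_{x,i}^2=\frac L{L-1}\sum_j\frac{2N_j}n\,a_j^2 .
\]
By \eqref{LLN}, $\varsigma^2\to\alpha^2$ in probability. This settles the
convergence in law when $\alpha=0$. When $\alpha>0$ we use Bolthausen's theorem
\cite{Bo}: the Kolmogorov distance between the conditional law of
$a\cdot\Phi/\varsigma$ and the standard Gaussian law is at most
\[
\frac C{L\varsigma^3}\sum_{x,i}|b_{x,i}|^3\le\frac{C|a|}{\varsigma\sqrt n},
\]
which tends to zero in probability. Lastly, apply \eqref{azuma} with weight
$C|a_j|/\sqrt n$ for the letters of type $j$. With $\cU=\sum_j(N_j-n)_+$, it gives
\[
\log\mu[e^{2a\cdot\Phi}|N]\le C\sum_ja_j^2N_j/n\le C|a|^2(1+\cU/n).
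\]
Hence $\mu[e^{2a\cdot\Phi}]$ is bounded, by \eqref{U}. \qed

\appendix

\section{Concentration of the numbers of letters}

The following estimate is uniform in the endpoint of the path. It shows that the
letter counts are close to their common nominal value, up to an error controlled
by the large coordinates of the endpoint.

\begin{lem}\label{lem:conc}
Let $\ell\le L$, $m=\ell/2d$ and $\beta\in(0,1/10]$, and assume that
$\beta^2m\ge\La^2$. For any $z$ reachable in $\ell$ steps, put
\[
V=\sum_{j,\pm}\big(|N_j^\pm-m|-5\beta m\big)_+,\qquad
W=\sum_j\big(|z_j|-\beta m\big)_+ .
\]
Then $\mu_{\ell,z}\big[e^{c\beta(V-3W)}\big]\le1+L^{-10}$.
\end{lem}

\begin{proof}
We first compare $\gamma$ with a product measure. Let $a_j=|z_j|$ and
$\psi_j(r)=1/(r!(r+a_j)!)$ for $r\in\bbZ_+$. These sequences are log-concave, and
so is their convolution $Z=\psi_1*\dots*\psi_d$. Define $\phi>0$ by
$\phi^2=Z(R)/Z(R+1)$. The identity $r(r+a_j)\psi_j(r)=\psi_j(r-1)$ shows that
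$\phi^2$ is an average of numbers $r(r+a_1)$ with $r\le R+1$. Hence $\phi\le2L$.

Let $\nu$ be the product of the laws $\nu_j(r)\propto\phi^{2r}\psi_j(r)$. Then
$\gamma$ is $\nu$ conditioned on $\sum_jr_j=R$. The law of $\sum_jr_j$ under
$\nu$ is log-concave and gives equal masses to $R$ and $R+1$, so $R$ is a mode.
Its mean is at most $d\phi\le2L^2$, because
$\nu[r_j^2]\le\nu[r_j(r_j+a_j)]=\phi^2$. By Markov's inequality a mode has mass
at least $cL^{-2}$. Thus
\begin{equation}\label{ensembles}
\gamma\le CL^2\nu .
\end{equation}

Let $b_j>0$ solve $b_j(b_j+a_j)=\phi^2$, so that $b_j\le\phi\le b_j+a_j/2$. Then
\[
\frac{\nu_j(r+1)}{\nu_j(r)}\le\frac{b_j}{r+1}\quad(r\ge b_j),\qquad
\frac{\nu_j(r-1)}{\nu_j(r)}\le\frac r{b_j}\quad(1\le r\le b_j).
\]
Put $\bar m=\max\{\phi,m\}\ge1$. Multiplying these ratios gives
\[
\nu_j(r)\le C\exp\Big(-\frac{c\,(r-b_j)^2}{\bar m+|r-b_j|}\Big),
\]
which is at most $Ce^{-c\beta|r-b_j|/2}$ when $|r-b_j|\ge\beta\bar m$. Let
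$X=\sum_j(|r_j-b_j|-\beta\bar m)_+$. For a small absolute constant $c'$, both
$\nu(X>0)$ and $\nu[e^{c'\beta X}-1]$ are at most
\[
\big(1+C\beta^{-1}e^{-c'\beta^2m}\big)^d-1\le L^{-13}.
\]
By \eqref{ensembles},
\begin{equation}\label{X}
\gamma(X>0)<1,\qquad\gamma[e^{c'\beta X}]\le1+L^{-10}.
\end{equation}

It remains to locate $\phi$. By \eqref{X}, some $r$ in the support of $\gamma$
has $|r_j-b_j|\le\beta\bar m$ for all $j$. Since $\sum_j(r_j+a_j/2)=dm$, we get
\[
\phi-\beta\bar m\le m\le\phi+\beta\bar m+|z|_1/2d .
\]
The first inequality implies $\bar m\le10m/9$. As $|z|_1\le d\beta m+W$, the two
together give $|\phi-m|\le2\beta m+W/2d$. For any word with $N=r$ we have
$N_j^\pm\in\{r_j,r_j+a_j\}$, and so
\begin{align*}
|N_j^\pm-m|&\le|r_j-b_j|+a_j+|\phi-m|\\
&\le5\beta m+(|r_j-b_j|-\beta\bar m)_++(a_j-\beta m)_++W/2d .
\end{align*}
Summing over $j$ and the two signs gives $V\le2X+3W$. The lemma now follows from
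\eqref{X}.
\end{proof}

We use two consequences for $\ell=L$ and $z=0$, where $m=n/2$ and $W=0$. Taking
$\beta=1/10$ and using \eqref{entineq}, we see that $\cU=\sum_j(N_j-n)_+$
satisfies
\begin{equation}\label{U}
\mu[e^{c\,\cU}]\le1+L^{-10},\qquad\mu[f\cU]\le C\big(\ent_\mu(f)+L^{-10}\big)
\end{equation}
for all $f\ge0$ with $\mu[f]=1$. Taking $\beta=1/\La$ gives $\mu[V]\to0$, and
hence
\begin{equation}\label{LLN}
\max_j|2N_j/n-1|\longrightarrow0\quad\text{in $\mu$-probability.}
\end{equation}

\end{document}
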